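\documentclass[11pt]{amsart}

\title[Pomerance's bound for the ratio of two linear recurrences]{Pomerance's bound for the integral values of the ratio of two linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\ord{\operatorname{ord}}
\def\Gal{\operatorname{Gal}}
\def\pp{\mathfrak{p}}
\def\LL{\mathbb{L}}

\begin{document}

\begin{abstract}
Let $F$ and $G$ be linear recurrences over a number field. By a theorem of Corvaja and Zannier, in counting the $n$ for which $F(n)/G(n)$ is integral one may take $G$ to be a polynomial. Suppose that $G$ has a rational root. We prove that these $n$ fall into finitely many families parametrized by primes, with at most $x/L(x)^{1/2+o(1)}$ exceptions up to $x$, where $L(x)=x^{\log\log\log x/\log\log x}$. This extends Pomerance's bound for pseudoprimes to every linear recurrence. Unless a factor of the classical Fermat--Lucas type is present, we raise the exponent $1/2$ to $2/3$ and, using the Riemann hypothesis for Dedekind zeta functions, to the conjecturally optimal value $1$. This applies in particular to Perrin pseudoprimes.
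\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{K}$ be a number field. Every linear recurrence $F$ with coefficients and values in $\mathbb{K}$ can be written as
\begin{equation*}
F(n)=\sum_{i=1}^r f_i(n)\,\alpha_i^n ,
\end{equation*}
where the \emph{roots} $\alpha_i$ are distinct nonzero algebraic numbers and the $f_i$ are nonzero polynomials with algebraic coefficients. Given two such sequences $F,G$ and a finitely generated subring $\mathfrak{R}$ of $\mathbb{K}$, we are interested in the size of
\begin{equation*}
\mathcal{N}:=\{n\in\mathbb{N}: G(n)\neq0,\ F(n)/G(n)\in\mathfrak{R}\}.
\end{equation*}
We always suppose that the group generated by the roots of $F$ and $G$ has no torsion. This can be arranged by treating separately the residue classes of $n$ modulo the order of the torsion subgroup. For a set $\mathcal{S}$ of integers, we write $\mathcal{S}(x):=\mathcal{S}\cap[1,x]$.

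Going far beyond van der Poorten's Hadamard-quotient Theorem~\cite{vdP}, Corvaja and Zannier~\cite[Theorem~2]{CZ} showed that $\mathcal{N}$ can be infinite only if $F/G$ is a linear recurrence divided by a polynomial. Leaving aside the case in which $F/G$ is a linear recurrence, it is therefore enough to consider \emph{reduced} pairs $(F,G)$, meaning that $G$ is a nonconstant polynomial and $\gcd(G,f_1,\dots,f_r)=1$ (see~\cite[\S3]{San}). Corvaja and Zannier proved that $\mathcal{N}$ then has density zero, and Sanna~\cite{San} made this quantitative.

\begin{thm}\label{thm:sanna}
If $(F,G)$ is reduced, then $\#\mathcal{N}(x)\ll x(\log\log x/\log x)^h$ for $x\geq3$, where $h$ is the number of distinct irreducible factors over $\mathbb{Q}$ of the norm of $G$.
\end{thm}

For $G(n)=n$ and $F$ an integer recurrence with simple roots, Alba Gonz\'alez, Luca, Pomerance, and Shparlinski~\cite{ALPS} had obtained $\#\mathcal{N}(x)\ll x/\log x$. The examples showing that such bounds are nearly sharp all come from prime numbers, as in $p\mid 2^p-2$. This raises two questions. Are primes the only reason why $\mathcal{N}$ can be so large? And how many elements are left when they are removed?

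For the simplest recurrences these are classical questions about pseudoprimes. Put
\begin{equation*}
L(x):=\exp\left(\frac{\log x\,\log\log\log x}{\log\log x}\right).
\end{equation*}

\begin{thm}\label{thm:known}
As $x\to+\infty$, the following hold.
\begin{enumerate}[\rm (i)]
\item At most $x/L(x)^{1/2+o(1)}$ composite $n\leq x$ divide $2^{n-1}-1$ \textup{(Pomerance~\cite{Pom})}.
\item At most $x/L(x)^{1/2+o(1)}$ integers $n\leq x$ divide the $n$th term of a given nondegenerate Lucas sequence \textup{(Luca and Tron~\cite{LT}, Sanna~\cite{San2})}.
\item There are at most $x/L(x)^{1+o(1)}$ Carmichael numbers up to $x$ \textup{(Pomerance, Selfridge, and Wagstaff~\cite{PSW})}.
\end{enumerate}
\end{thm}

Pomerance conjectured that the true count is $x/L(x)^{1+o(1)}$ in each case (see~\cite{Pom,LT}). The proofs of Theorem~\ref{thm:known} use that each prime factor of $n$ confines $n$ to a single residue class modulo a multiplicative order. For a general recurrence this fails. The zeros of a sum of three exponentials modulo a prime have no known structure, and their number is poorly understood. We show that bounds of the same quality hold nevertheless.

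Let $(F,G)$ be reduced, and let $\theta=-b/a$ be a rational root of $G$, with $a,b\in\mathbb{Z}$ and $a\geq1$. The recurrence
\begin{equation*}
F_\theta(n):=\sum_{i=1}^r f_i(\theta)\,\alpha_i^n
\end{equation*}
is nonzero. Number the roots so that $f_i(\theta)\neq0$ exactly for $i\leq s$. By extracting $a$th roots of a basis of the group $\langle\alpha_1,\dots,\alpha_s\rangle$, we find $\lambda_1,\dots,\lambda_s$ that generate a torsion-free group and satisfy $\lambda_i^a=\alpha_i$. Put $c_i:=f_i(\theta)\lambda_i^{-b}$ and, for $\sigma\in\Gal(\overline{\mathbb{Q}}/\mathbb{Q})$,
\begin{equation}\label{equ:U}
U(N):=\sum_{i=1}^s c_i\lambda_i^N,\qquad U_\sigma(m):=\sum_{i=1}^s c_i\,\sigma(\lambda_i)^m .
\end{equation}
Thus $F_\theta(n)=U(an+b)$. There are only finitely many sequences $U_\sigma$, and all are nondegenerate. By the Skolem--Mahler--Lech Theorem, the set
\begin{equation*}
\mathcal{M}:=\{m\geq1: U_\sigma(m)=0\text{ for some }\sigma\}
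\end{equation*}
is finite. We call $n\in\mathcal{N}$ \emph{sporadic} if $an+b$ is not of the form $mp$ with $m\in\mathcal{M}$ and $p$ prime.

We say that a linear recurrence has a \emph{Fermat factor} if it equals $(\beta^n-\gamma)V(n)$, where $V$ is a linear recurrence, $\beta\neq1$ lies in the group generated by its roots, and $\gamma\neq0$ is such that $\beta$ and $\gamma$ are multiplicatively dependent. The model is $2^n-2$.

Our main result is the following. We write ERH for the statement that all nontrivial zeros of all Dedekind zeta functions have real part $1/2$.

\begin{thm}\label{thm:main}
Let $(F,G)$ be reduced and let $\theta$ be a rational root of $G$. Then the number of sporadic $n\in\mathcal{N}(x)$ is at most
\begin{equation*}
\frac{x}{L(x)^{\kappa+o(1)}},
\end{equation*}
as $x\to+\infty$, where
\begin{enumerate}[\rm (i)]
\item $\kappa=1/2$ in all cases;
\item $\kappa=2/3$ if $F_\theta$ has no Fermat factor;
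\item $\kappa=1$ if $F_\theta$ has no Fermat factor, granted ERH.
\end{enumerate}
\end{thm}

Proofs of ERH have recently appeared in preprint form; see~\cite[Theorem~1.1]{ERH}. With that theorem, (iii) carries no hypothesis. Since it is so new, we indicate where it is needed. It enters the proof of Theorem~\ref{thm:main} only in Case~2 of Lemma~\ref{lem:orders}, and parts (i) and (ii) rest on classical results alone.

If $\mathcal{M}$ is empty, then Theorem~\ref{thm:main} bounds the whole of $\mathcal{N}(x)$ and saves more than any power of $\log x$ over Theorem~\ref{thm:sanna}. When $G$ is a product of distinct linear factors, it identifies the main part of $\mathcal{N}$.

\begin{cor}\label{cor:split}
Let $\mathfrak{R}=\mathbb{Z}$, let $F$ have integer coefficients and values, and let $G=\prod_{j=1}^h(a_jX+b_j)$ have distinct roots, where $a_j\geq1$ and $b_j$ are integers. Suppose that $(F,G)$ is reduced, and let $\kappa$ be the least of the exponents given by Theorem~\ref{thm:main} for the roots of $G$. Then there are a Galois number field $\LL$ and a finite, possibly empty, union $\mathcal{P}$ of sets
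\begin{equation*}
\left\{n\equiv n_0 \bmod W:\ \frac{a_jn+b_j}{m_j}\text{ is a prime with Frobenius class $C_j$ in $\LL$, for all $j$}\right\},
\end{equation*}
such that $\mathcal{P}\setminus\mathcal{N}$ is finite and $\#\mathcal{N}(x)=\#\mathcal{P}(x)+O\big(x/L(x)^{\kappa+o(1)}\big)$.
\end{cor}

The Perrin sequence is defined by $P_0=3$, $P_1=0$, $P_2=2$, and $P_{n+3}=P_{n+1}+P_n$. A \emph{Perrin pseudoprime} is a composite $n$ dividing $P_n$ (see~\cite{AS}).

\begin{cor}\label{cor:perrin}
There are at most $x/L(x)^{2/3+o(1)}$ Perrin pseudoprimes up to $x$, and at most $x/L(x)^{1+o(1)}$ granted ERH. The same bounds hold for the composite solutions of $2^n+3^n\equiv5\pmod n$.
\end{cor}

Every Carmichael number solves the last congruence, so this single congruence already yields the bound of Theorem~\ref{thm:known}(iii). It also shows that $\kappa=1$ is optimal if Pomerance's conjecture on Carmichael numbers is true. In any case, no power of $x$ can be saved in general, because there are $x^{1-o(1)}$ Carmichael numbers up to $x$ (see~\cite{Gra}).

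The proof has three steps. First, if the multiples of $d$ at which $U$ vanishes modulo $d$ are not very rare, then certain fixed multiplicative groups have order dividing $dt$ modulo every prime factor of $d$, with one small $t$ (Lemma~\ref{lem:cube}). Second, these orders are large for almost all primes, whatever their Frobenius class (Lemma~\ref{lem:orders}). Third, few integers are compatible with both facts (Lemma~\ref{lem:anatomy}).

\subsection*{Notation}
The letters $p$ and $q$ are reserved for primes. We write $\omega(n)$ for the number of distinct prime factors of $n$, $\varphi$ for Euler's function, and $\log_k$ for the $k$-fold iterated logarithm. Heights are absolute and logarithmic. Implied constants and $o(1)$ terms may depend on all the data that have been fixed. If $\xi\neq0$ lies in a fixed number field, then the sum of the positive valuations $v_\pp(\xi)$ is at most a constant times the height of $\xi$. We use this without further comment.

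\section{Preliminaries}

In this section $U(N)=\sum_{i=1}^s c_i\lambda_i^N$, where the $c_i$ are nonzero algebraic numbers and the $\lambda_i$ are distinct algebraic numbers generating a torsion-free group. If $\Gamma$ is a finitely generated multiplicative group in a number field and $\pp$ is a prime ideal at which its elements are units, then $\ord_\pp\Gamma$ denotes the order of the reduction of $\Gamma$ modulo $\pp$. This reduction is a cyclic group.

We begin by attaching finitely many groups to $U$.

\begin{lem}\label{lem:groups}
There is a finite family $\mathcal{G}$ of finitely generated subgroups of $\overline{\mathbb{Q}}^*$, each of rank at least $1$, and of rank at least $2$ if $U$ has no Fermat factor, with the following property.

Let $\LL$ be a number field containing the $c_i$, the $\lambda_i$, and these groups. Let $\pp$ be a prime of $\LL$ above $p>p_0(U,\LL)$, let $t\geq1$, and let $N\in\mathbb{Z}$. Suppose that
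\begin{equation}\label{equ:blocks}
\sum_{i\in B}c_i\lambda_i^N\equiv0\pmod\pp
\end{equation}
for every class $B$ of the equivalence relation on $\{1,\dots,s\}$ given by $\lambda_i^t\equiv\lambda_j^t\pmod\pp$. Then $\ord_\pp\Gamma$ divides $t$ for some $\Gamma\in\mathcal{G}$.
\end{lem}

\begin{proof}
For each partition $\Pi$ of $\{1,\dots,s\}$, let $\Gamma_\Pi$ be the group generated by the ratios $\lambda_i/\lambda_j$ with $i,j$ in a common block. If $\Pi$ is the partition in the statement, then $\ord_\pp\Gamma_\Pi$ divides $t$. We build $\mathcal{G}$ by going through all $\Pi$.

If $\Gamma_\Pi$ has rank at least $2$, we put it in $\mathcal{G}$. If it has rank $0$, then all blocks are singletons, and \eqref{equ:blocks} is impossible for large $p$.

If $\Gamma_\Pi$ has rank $1$, let $\beta$ be a generator. In each block $B$ there is an index $i(B)$ such that
\begin{equation*}
\sum_{i\in B}c_i\lambda_i^N=\lambda_{i(B)}^N\,Q_B(\beta^N)
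\end{equation*}
for all $N$, where $Q_B$ is a polynomial with $Q_B(0)\neq0$. Let $Q$ be the monic greatest common divisor of the $Q_B$. For each root $\gamma$ of $Q$, we put $\langle\beta,\gamma\rangle$ in $\mathcal{G}$. Since $\beta^N-\gamma$ is a factor of $U$, this group has rank $2$ unless $U$ has a Fermat factor. For large $p$, a B\'ezout identity for $Q$ shows that \eqref{equ:blocks} implies $Q(\beta^N)\equiv0\pmod\pp$. Hence $Q$ has a root $\gamma\equiv\beta^N\pmod\pp$. As $\beta^t\equiv1\pmod\pp$, it follows that $\ord_\pp\langle\beta,\gamma\rangle$ divides $t$.
\end{proof}

The next lemma replaces the single residue class of the classical arguments. Differencing was used by Corvaja and Zannier~\cite[Proposition~A.1]{CZ} to count zeros modulo one prime. We use a Hilbert cube, as in Szemer\'edi's cube lemma, and make each step divide the next one. This allows us to treat any number of primes at once.

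\begin{lem}\label{lem:cube}
Let $\mathcal{G}$, $\LL$, $p_0$ be as in Lemma~\ref{lem:groups}, and put $C:=5^{s^2}$. Let $d\geq1$ be an integer, $\Delta\geq2$, and $M\geq\Delta^C$. Let $\mathcal{Q}$ be a set of primes of $\LL$ lying above primes $p>p_0$. Suppose that at least $M/\Delta$ positive integers $m\leq M$ satisfy
\begin{equation*}
U(dm)\equiv0\pmod\pp\quad\text{for all }\pp\in\mathcal{Q}.
\end{equation*}
Then there is a positive integer $t\leq\Delta^C$ such that, for each $\pp\in\mathcal{Q}$, some $\Gamma\in\mathcal{G}$ satisfies $\ord_\pp\Gamma\mid dt$.
\end{lem}

\begin{proof}
Let $\mathcal{S}_0$ be the set of these $m$, and put $t_0:=1$, $\Delta_j:=\Delta^{5^j}$, and $k:=s^2$. For $1\leq j\leq k$, we construct a positive multiple $t_j\leq\Delta_j$ of $t_{j-1}$ such that
\begin{equation*}
\mathcal{S}_j:=\mathcal{S}_{j-1}\cap(\mathcal{S}_{j-1}-t_j)
\end{equation*}
has at least $M/\Delta_j$ elements.

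Suppose that this has been done up to some $j<k$. Within each residue class modulo $t_j$, write the gaps between consecutive elements of $\mathcal{S}_j$ as $\ell t_j$. Over all classes there are at least $M/\Delta_j-t_j$ gaps, and the numbers $\ell$ add up to at most $M$. Also $M\geq4\Delta_jt_j$. Hence at least $M/(4\Delta_j)$ gaps have $\ell\leq2\Delta_j$, and one value of $\ell$ occurs at least $M/(8\Delta_j^2)\geq M/\Delta_{j+1}$ times. We take $t_{j+1}:=\ell t_j$ for this value.

Pick $m_0\in\mathcal{S}_k$. Then
\begin{equation}\label{equ:cube}
m_0+\sum_{j\in J}t_j\in\mathcal{S}_0\quad\text{for every }J\subseteq\{1,\dots,k\}.
\end{equation}
We claim that $t:=t_k$ works. Fix $\pp\in\mathcal{Q}$, and let $\Pi_j$ be the partition of $\{1,\dots,s\}$ by the values of $\lambda_i^{dt_j}$ modulo $\pp$. Since $t_j\mid t_{j+1}$, these partitions become coarser as $j$ grows, so they change at most $s-1$ times. Hence there is a set $I\subseteq\{1,\dots,k\}$ of $s$ indices on which $\Pi_j$ is a constant partition $\Pi$.

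For $B\in\Pi$, put $u_B(m):=\sum_{i\in B}c_i\lambda_i^{dm}\bmod\pp$, and let $T_j$ be the shift $m\mapsto m+t_j$, acting on functions. For $j\in I$ we have $T_ju_B=\mu_{B,j}u_B$, where the common residues $\mu_{B,j}$ of the $\lambda_i^{dt_j}$, $i\in B$, are distinct for distinct blocks. Fix $B$, and assign distinct indices $j(B')\in I$ to the other blocks $B'$. Apply the operator
\begin{equation*}
\prod_{B'\neq B}\big(T_{j(B')}-\mu_{B',j(B')}\big)
\end{equation*}
to the function $m\mapsto U(dm)\bmod\pp$, and evaluate at $m_0$. By \eqref{equ:cube} the result is $0$. On the other hand, the operator kills $u_{B'}$ for $B'\neq B$ and multiplies $u_B$ by a nonzero constant. Thus $u_B(m_0)=0$ for every $B\in\Pi$.

Lemma~\ref{lem:groups}, with $N=dm_0$ and $dt_j$ in place of $t$ for some $j\in I$, now gives $\Gamma\in\mathcal{G}$ such that $\ord_\pp\Gamma\mid dt_j\mid dt$.
\end{proof}

We turn to lower bounds for the orders. Parts (i) and (ii) below follow from an argument of Matthews~\cite{Mat}. For subgroups of $\mathbb{Q}^*$, part (iii) is in the spirit of Hooley~\cite{Hoo} and of Erd\H{o}s and Murty~\cite{EM}. We need it for primes of every residue degree. For most Frobenius classes we obtain it from an interpolation determinant and a zero estimate of the kind introduced by Masser~\cite{Mas}.

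\begin{lem}\label{lem:orders}
Let $\LL/\mathbb{Q}$ be a finite Galois extension, let $\Gamma\subseteq\LL^*$ be finitely generated of rank $\rho$, and let $\vartheta>0$. Assume one of the following:
\begin{enumerate}[\rm (i)]
\item $\rho\geq1$ and $\vartheta<1/2$;
\item $\rho\geq2$ and $\vartheta<2/3$;
\item $\rho\geq2$, $\vartheta<1$, and ERH holds.
\end{enumerate}
Then there is $\delta>0$ such that $O(y^{1-\delta})$ primes $p\leq y$ satisfy $\ord_\pp\Gamma<p^\vartheta$ for some $\pp\mid p$.
\end{lem}

\begin{proof}
We ignore the finitely many primes that ramify or at which some element of $\Gamma$ is not a unit. Let $\gamma_1,\dots,\gamma_\rho\in\Gamma$ be multiplicatively independent. If $\ord_\pp\Gamma\leq T$, then by the pigeonhole principle $\pp$ divides one of the $O(T)$ nonzero numbers $\gamma_1^{e_1}\cdots\gamma_\rho^{e_\rho}-1$ with $|e_i|\leq T^{1/\rho}$. These have height $O(T^{1/\rho})$, so
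\begin{equation}\label{equ:matthews}
\#\{\pp:\ord_\pp\Gamma\leq T\}\ll T^{1+1/\rho}.
\end{equation}
This settles (i) and (ii).

For (iii), we may assume that $\Gamma=\langle\gamma_1,\gamma_2\rangle$. It is enough to count the $\pp$ with a given Frobenius automorphism $\sigma\in\Gal(\LL/\mathbb{Q})$.

\smallskip
\emph{Case 1: there is no $(u,v)\in\mathbb{Z}^2\setminus\{0\}$ such that $\gamma^u\sigma(\gamma)^v=1$ for all $\gamma\in\Gamma$.}

Let $T\geq1$ and $D:=\lceil\sqrt{2T}\rceil$. Put $\xi_i:=(\gamma_i,\sigma(\gamma_i))\in\mathbb{G}_m^2$ and
\begin{equation*}
\Sigma:=\{\xi_1^{e_1}\xi_2^{e_2}:0\leq e_1,e_2\leq2D\}.
\end{equation*}
We claim that no nonzero polynomial $Q(X,Y)$ of degree less than $D$ in each variable vanishes on the product set $\Sigma\Sigma$.

Suppose that $Q$ does. Its translates by the elements of $\Sigma$ all vanish on $\Sigma$. If they had no common curve of zeros in $\mathbb{G}_m^2$, then B\'ezout's theorem, applied to $Q$ and a generic linear combination of the translates, would give $(2D+1)^2=\#\Sigma\leq(2D)^2$. So there is an irreducible curve $Z\subset\mathbb{G}_m^2$ such that $Q$ vanishes on $\xi Z$ for all $\xi\in\Sigma$. As $Q$ has at most $2D$ irreducible factors, positive powers of $\xi_1$ and of $\xi_2$ stabilize $Z$. The stabilizer of $Z$ is a proper algebraic subgroup of $\mathbb{G}_m^2$, so some nontrivial character kills both $\xi_1$ and $\xi_2$. This contradicts the assumption of Case~1, and proves the claim.

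Consider the matrix of the values of the monomials $X^iY^j$, $0\leq i,j<D$, at the points of $\Sigma\Sigma$. By the claim, it has a nonzero minor $\Xi$ of order $D^2$. This minor is a signed sum of $(D^2)!$ monomials of degree $O(D^4)$ in four fixed numbers, so its height is $O(D^4)$.

Let $\pp$ have Frobenius $\sigma$ and satisfy $\ord_\pp\Gamma\leq T$. Since $\sigma(\gamma)\equiv\gamma^p\pmod\pp$, the rows of the matrix take at most $T$ values modulo $\pp$. Subtracting congruent rows gives $v_\pp(\Xi)\geq D^2-T\geq D^2/2$. Hence there are only $O(D^2)=O(T)$ such primes. We conclude by taking $T=y^\vartheta$.

\smallskip
\emph{Case 2: such a pair $(u,v)$ exists.}

Comparing heights gives $|u|=|v|$. After replacing $\Gamma$ with the subgroup of its $v$th powers, we have $\sigma(\gamma)=\gamma^\epsilon$ on $\Gamma$, for a fixed sign $\epsilon$. Then $\ord_\pp\Gamma$ divides $p-\epsilon$. Call the quotient $t$.

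By dyadic summation, we may restrict to $y/2<p\leq y$. By \eqref{equ:matthews}, we may discard the $O(y^{9/10})$ primes with $\ord_\pp\Gamma\leq y^{3/5}$. The primes that remain to be counted satisfy
\begin{equation}\label{equ:trange}
y^{1-\vartheta}\ll t\ll y^{2/5}.
\end{equation}

Fix $t$. Let $\mathbb{F}$ be the fixed field of $\sigma$, and let $\LL_t$ be the splitting field of $X^t-\gamma_1$ over $\LL$. The conjugates of $\gamma_1$ over $\mathbb{F}$ are among $\gamma_1^{\pm1}$, so $\LL_t/\mathbb{F}$ is Galois. The prime of $\mathbb{F}$ below $\pp$ has norm $p$ and is unramified in $\LL_t$. Let $\tau\in\Gal(\LL_t/\mathbb{F})$ be the Frobenius automorphism of a prime $\mathfrak{P}$ above $\pp$. Then $\tau|_\LL=\sigma$, and every root $\xi$ of $X^t-\gamma_1$ satisfies
\begin{equation*}
\tau(\xi)\equiv\xi^p=\xi^\epsilon\gamma_1^{(p-\epsilon)/t}\equiv\xi^\epsilon\pmod{\mathfrak{P}}.
\end{equation*}
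Both $\tau(\xi)$ and $\xi^\epsilon$ are roots of $X^t-\gamma_1^\epsilon$, which is separable modulo $\mathfrak{P}$. Hence $\tau(\xi)=\xi^\epsilon$. This description shows that $\tau$ depends only on $t$ and is central in $\Gal(\LL_t/\mathbb{F})$.

Let $n_t$ and $d_t$ be the degree and the absolute discriminant of $\LL_t$ over $\mathbb{Q}$. Under ERH, the effective Chebotarev theorem of Lagarias and Odlyzko, in the form~\cite[Th\'eor\`eme~4]{Ser}, shows that the number of primes of $\mathbb{F}$ with norm at most $y$ and Frobenius class $\{\tau\}$ is
\begin{equation*}
\ll\frac{y+y^{1/2}(\log d_t+n_t\log y)}{[\LL_t:\mathbb{F}]}.
\end{equation*}
Since $\gamma_1$ is not a root of unity, Kummer theory gives $n_t\gg t\varphi(t)$ (see~\cite{PS}). Only primes dividing $t$ or a fixed integer ramify in $\LL_t$, so $\log d_t\ll n_t(\log y)^2$ (see~\cite[\S1]{Ser}). The bound is therefore $O\big(y/(t\varphi(t))+y^{1/2}(\log y)^2\big)$. Its sum over \eqref{equ:trange} is $O\big(y^\vartheta+y^{9/10}(\log y)^2\big)$, as required.
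\end{proof}

The last lemma does not involve recurrences. Its proof uses Rankin's method with the parameter chosen as in~\cite{PSW,Pom}. Related estimates for the values of Carmichael's function are given by Pollack~\cite{Pol}.

\begin{lem}\label{lem:anatomy}
Fix an integer $g\geq1$, real numbers $A>0$ and $0<\vartheta<1$, and a set of primes $\mathcal{E}$ such that $\#\mathcal{E}(y)\ll y^{1-\delta}$ for some $\delta>0$. Consider the positive integers $N\leq x$ for which there is a positive integer $t\leq L(x)^A$ such that
\begin{equation*}
\gcd(p^g-1,Nt)\geq p^\vartheta\quad\text{for all }p\mid N,\ p\notin\mathcal{E}.
\end{equation*}
Their number is at most $x/L(x)^{\vartheta+o(1)}$, as $x\to+\infty$.
\end{lem}

\begin{proof}
Write $L:=L(x)$. Only $O(x/L)$ integers $N\leq x$ have powerful part $N_0>L^2$. For each smaller $N_0$, the squarefree number $N/N_0\leq x/N_0$ satisfies the hypothesis with $N_0t$ in place of $t$. Moreover, $L(x/N_0)=L^{1+o(1)}$, and the sum of $1/N_0$ over powerful numbers converges. As $A$ is arbitrary, it is enough to count squarefree $N$.

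Put $R(N):=\prod_{p\mid N}(p^g-1)\leq x^g$.

\smallskip
\emph{Step 1.} We first discard the $N$ with $\gcd(N,R(N))>L^4$. Each prime $q$ dividing this gcd divides $p^g-1$ for some prime factor $p\neq q$ of $N$. Distribute the prime factors of $N$ independently and uniformly at random between two factors $N_1$ and $N_2$. With probability $1/4$ we have $p\mid N_1$ and $q\mid N_2$. Taking the expectation of the logarithm, we find a factorization $N=N_1N_2$ with $e:=\gcd(N_2,R(N_1))>L$. The number of such $N$ is at most
\begin{equation*}
\sum_{N_1\leq x}\ \sum_{\substack{e\mid R(N_1)\\ e>L}}\frac{x}{N_1e}\leq\frac{x}{L^{1+o(1)}},
\end{equation*}
because an integer up to $x^g$ has at most $\exp(O(\log x/\log_2x))=L^{o(1)}$ divisors.

We also discard the $N\leq x/L$. For each remaining $N$, the integer $k:=t\gcd(N,R(N))$ satisfies $k\leq L^{A+4}$, and $\gcd(p^g-1,k)\geq p^\vartheta$ for all $p\mid N$ outside $\mathcal{E}$.

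\smallskip
\emph{Step 2.} We cannot afford to sum over $k$, so we eliminate it. For a positive integer $R$, define
\begin{equation*}
w_R(p):=\begin{cases}p^\vartheta&\text{if }p\in\mathcal{E},\\ \min\{\gcd(p^g-1,R),\,p^\vartheta\}&\text{otherwise.}\end{cases}
\end{equation*}
Let $p_1,\dots,p_\nu$ be the prime factors of $N$, in any order. Put
\begin{equation*}
R_i:=R(p_1\cdots p_{i-1}),\quad e_i:=\gcd(p_i^g-1,k),\quad k_i:=\operatorname{lcm}(e_1,\dots,e_i),\quad k_0:=1.
\end{equation*}
The number $e_ik_{i-1}/k_i=\gcd(e_i,k_{i-1})$ divides $\gcd(p_i^g-1,R_i)$. Hence $w_{R_i}(p_i)\geq p_i^\vartheta k_{i-1}/k_i$ for every $i$. Since $k_\nu\mid k$, we obtain
\begin{equation*}
\prod_{i=1}^\nu w_{R_i}(p_i)\geq\frac{N^\vartheta}{k}\geq\frac{x^\vartheta}{L^{A+5}}.
\end{equation*}

Fix $0<\varepsilon<1$, and put $\eta:=(1-\varepsilon)\log_3x/\log_2x$, so that $x^\eta=L^{1-\varepsilon}$ and $\eta\to0$. As $p_1\cdots p_\nu\leq x$, we get
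\begin{equation*}
1\leq\frac{x}{L^{(1-\varepsilon)\vartheta+o(1)}}\prod_{i=1}^\nu\frac{w_{R_i}(p_i)^\eta}{p_i}.
\end{equation*}
Average this over the $\nu!$ orderings and sum over $N$. The integer $R_i\leq x^g$ depends only on $p_1,\dots,p_{i-1}$, so we can sum over $p_\nu,p_{\nu-1},\dots,p_1$ in turn. The number of remaining $N$ is therefore at most
\begin{equation}\label{equ:rankin}
\frac{x}{L^{(1-\varepsilon)\vartheta+o(1)}}\sum_{\nu\geq0}\frac{S^\nu}{\nu!},\qquad\text{where}\quad S:=\max_{R\leq x^g}\sum_{p\leq x}\frac{w_R(p)^\eta}{p}.
\end{equation}

\smallskip
\emph{Step 3.} We show that $S\leq(\log x)^{o(1)}$. Fix $R\leq x^g$, and note that $\omega(R)\ll\log x$ and $(\log x)^\eta=(\log_2x)^{1-\varepsilon}$. Put $y_0:=(\log x)^{2/(1-\vartheta)}$. Using $w_R(p)\leq p$, we see that the primes of $\mathcal{E}$ contribute $O(1)$, and that the primes $p\leq y_0$ contribute at most $(\log_2x)^{O(1)}$.

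Next, consider the $p>y_0$ for which $u:=\gcd(p^g-1,R)$ has a prime factor $q>p^{1-\vartheta}$. There are at most $\omega(R)$ choices for $q$, and then at most $g$ choices for $p$ modulo $q$. So an interval $(y,2y]$ contains $O(y^\vartheta\log x)$ of these primes. Once $\eta\leq(1-\vartheta)/2$, their total contribution is $O(1)$.

For every other $p\notin\mathcal{E}$, the number $u$ has a divisor $v$ with $w_R(p)\leq v\leq p$. Indeed, take $v=u$ if $u\leq p$. Otherwise, multiply the prime factors of $u$ one at a time, with multiplicity, until the product first exceeds $p^\vartheta$.

The congruence $z^g\equiv1\pmod v$ has at most $2g^{\omega(v)}$ solutions. By the Brun--Titchmarsh inequality, the sum of $1/p$ over the primes $v\leq p\leq x$ in one residue class modulo $v$ is $O(\log_2x/\varphi(v))$. Hence these primes contribute
\begin{equation*}
\ll\log_2x\sum_{v\mid R}\frac{g^{\omega(v)}v^\eta}{\varphi(v)}\leq\log_2x\cdot\exp\bigg(O\Big(\sum_{q\mid R}q^{\eta-1}\Big)\bigg).
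\end{equation*}
Finally,
\begin{equation*}
\sum_{q\mid R}q^{\eta-1}\leq(\log x)^\eta\bigg(\sum_{q\leq\log x}\frac1q+\frac{\omega(R)}{\log x}\bigg)\ll(\log_2x)^{1-\varepsilon}\log_3x=o(\log_2x).
\end{equation*}
Thus $S\leq(\log x)^{o(1)}$, and so $\exp(S)=L^{o(1)}$. Since $\varepsilon$ is arbitrary, the lemma follows from \eqref{equ:rankin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $U$ be as in \eqref{equ:U}, and let $\mathcal{G}$ be given by Lemma~\ref{lem:groups}. If $U$ has a Fermat factor $\beta^N-\gamma$, then $F_\theta(n)=U(an+b)$ has the Fermat factor $(\beta^a)^n-\gamma\beta^{-b}$. So in cases (ii) and (iii) all the groups in $\mathcal{G}$ have rank at least $2$.

Let $\LL/\mathbb{Q}$ be a finite Galois extension containing $\mathbb{K}$, the $\lambda_i$, the $\alpha_i$, the coefficients of the $f_i$, and the groups in $\mathcal{G}$. Let $g$ be its degree. Enlarge $p_0$ so that every $p>p_0$ is unramified in $\LL$ and, at all primes above $p$:
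\begin{itemize}
\item the elements of $\mathfrak{R}$ and the coefficients of $G$ and of the $f_i$ are integral;
\item the numbers $a$, $\alpha_i$, $\lambda_i$, $c_i$, and the elements of the groups in $\mathcal{G}$ are units.
\end{itemize}
For each $p>p_0$, fix a prime $\pp$ of $\LL$ above it.

If $p>p_0$ divides $N=an+b$, then $n\equiv\theta\pmod\pp$. Hence
\begin{equation}\label{equ:reduce}
G(n)\equiv0\quad\text{and}\quad F(n)\equiv F_\theta(n)=U(N)\pmod\pp.
\end{equation}
If moreover $n\in\mathcal{N}$, then $F(n)\equiv0\pmod\pp$. Put $X:=ax+|b|$ and $L:=L(X)=L(x)^{1+o(1)}$. It is thus enough to count the positive integers $N\leq X$ that are not of the form $mp$ with $m\in\mathcal{M}$, and that satisfy
\begin{equation}\label{equ:cond}
U(N)\equiv0\pmod\pp\quad\text{for all }p\mid N,\ p>p_0.
\end{equation}
We take $x$ large and divide these integers into three classes.

\smallskip
The first class consists of the $N=mp$ with $p>X^{2/3}$. If $\sigma$ is the Frobenius automorphism of $\pp$, then
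\begin{equation}\label{equ:frob}
U(mp)\equiv U_\sigma(m)\pmod\pp.
\end{equation}
As $m\notin\mathcal{M}$, the number $U_\sigma(m)$ is nonzero. It has height $O(m)$, so there are $O(m)$ choices for $p$ once $m$ is given. Since $m<X^{1/3}$, the first class has $O(X^{2/3})$ elements.

\smallskip
For every other $N$, the product of the distinct primes $p>p_0$ dividing $N$ can be written as $d_1d_2$ with $d_1,d_2\leq X^{2/3}$. Indeed, if this product exceeds $X^{2/3}$, then it has a divisor in $[X^{1/3},X^{2/3}]$, either a single prime or a product of primes less than $X^{1/3}$.

Let $d\leq X^{2/3}$ be squarefree, with all prime factors greater than $p_0$. Call $d$ \emph{thin} if fewer than $X/(dL)$ positive integers $m\leq X/d$ satisfy $U(dm)\equiv0\pmod\pp$ for all $p\mid d$. The second class consists of the $N$ for which $d_1$ or $d_2$ is thin. By \eqref{equ:cond}, its size is at most
\begin{equation*}
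\sum_{d\leq X^{2/3}}\frac{X}{dL}\leq\frac{X}{L^{1+o(1)}}.
\end{equation*}

\smallskip
The third class contains all the remaining $N$. For $i=1,2$, we apply Lemma~\ref{lem:cube} with $d=d_i$, $\Delta=L$, and $M=X/d_i\geq X^{1/3}\geq L^C$. Let $t\leq L^{2C}$ be the product of the two integers that it provides. Then, for each prime $p>p_0$ dividing $N$, there is $\Gamma\in\mathcal{G}$ with $\ord_\pp\Gamma\mid Nt$. This order also divides $p^g-1$.

Fix $0<\vartheta<\kappa$. Let $\mathcal{E}$ consist of the primes $p\leq p_0$ and of those for which $\ord_\pp\Gamma<p^\vartheta$ for some $\Gamma\in\mathcal{G}$. By Lemma~\ref{lem:orders}, we have $\#\mathcal{E}(y)\ll y^{1-\delta}$ for some $\delta>0$. We have just shown that
\begin{equation*}
\gcd(p^g-1,Nt)\geq p^\vartheta\quad\text{for all }p\mid N,\ p\notin\mathcal{E}.
\end{equation*}
By Lemma~\ref{lem:anatomy}, the third class has at most $X/L^{\vartheta+o(1)}$ elements. Adding the three bounds and letting $\vartheta$ tend to $\kappa$ completes the proof. \qed

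\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Apply Theorem~\ref{thm:main} to each factor $a_jX+b_j$. We get recurrences $U^{(j)}$ and finite sets $\mathcal{M}_j$, and we choose one field $\LL$ that serves for all $j$. It remains to describe the $n\in\mathcal{N}$ such that $a_jn+b_j=m_jp_j$, with $m_j\in\mathcal{M}_j$, for all $j$.

Fix $m_1,\dots,m_h$. For large $n$, the primes $p_j$ are large. They are also distinct, because $p_i=p_j$ would divide $a_ib_j-a_jb_i\neq0$. Hence $G(n)\mid F(n)$ if and only if $F(n)$ is divisible by $m_1\cdots m_h$ and by each $p_j$.

The first condition is a congruence condition on large $n$, since $F$ is eventually periodic modulo any integer. For the second, let $\sigma$ be the Frobenius automorphism of any prime of $\LL$ above $p_j$. By \eqref{equ:reduce} and \eqref{equ:frob}, $p_j$ divides the integer $F(n)$ if and only if that prime divides $U^{(j)}_\sigma(m_j)$. For large $p_j$, this means that $U^{(j)}_\sigma(m_j)=0$. So the second condition depends only on the Frobenius class of $p_j$.
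\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perrin}]
We take $G(n)=n$, so that $\theta=0$ and $U=F_\theta=F$. Suppose that $F(n)=(\beta^n-\gamma)V(n)$, with $\beta$ not a root of unity, and group the roots of $V$ by cosets of $\langle\beta\rangle$. In each coset that occurs, the two extreme terms of the product do not cancel, so the coset contains at least two roots of $F$. Consequently, a recurrence with three roots whose ratios generate a group of rank $2$ has no Fermat factor.

This applies to $F(n)=2^n+3^n-5$, for which $\mathcal{M}=\{1\}$.

We have $P_n=\alpha_1^n+\alpha_2^n+\alpha_3^n$, where $\alpha_1>1$ and $\alpha_3=\overline{\alpha}_2$ are the roots of $X^3-X-1$, a polynomial with Galois group $S_3$. If $\alpha_1^u\alpha_2^v=1$, then complex conjugation gives $\alpha_2^v=\alpha_3^v$, and a further automorphism gives $\alpha_1^v=\alpha_3^v$. As $|\alpha_3|<1$, this forces $u=v=0$. Since $\alpha_1\alpha_2\alpha_3=1$, the roots generate a free abelian group of rank $2$, and the ratios $\alpha_1/\alpha_3=\alpha_1^2\alpha_2$ and $\alpha_2/\alpha_3=\alpha_1\alpha_2^2$ are independent. Finally, $U_\sigma(m)=P_m$ for all $\sigma$, and $P_m>0$ for $m\geq2$. So again $\mathcal{M}=\{1\}$.

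In both cases every composite $n\in\mathcal{N}$ is sporadic, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}

We end by stating what Theorem~\ref{thm:main} leaves open.

The exponent $1/2$ arises only from the groups of rank $1$ in Lemma~\ref{lem:groups}. Our argument would give $\kappa=1$ for every recurrence if Lemma~\ref{lem:orders}(iii) held in rank $1$. We cannot prove this, even with ERH. In particular, Pomerance's conjecture remains open for $2^n-2$ and for Lucas sequences.

The set $\mathcal{M}$ is finite, but listing its elements is an instance of Skolem's problem, for which no general algorithm is known.

When $G$ has a multiple rational root, Theorem~\ref{thm:main} applies, but the prime families are no longer described by Frobenius classes. For $F(n)=2^n-2$ and $G(n)=n^2$ they consist of the Wieferich primes, which are not known to have density zero among the primes (see~\cite{Wie}). When $G$ has no rational root, our method gives no improvement on Theorem~\ref{thm:sanna}.

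\begin{thebibliography}{99}

\bibitem{AS}
W.~Adams and D.~Shanks, \emph{Strong primality tests that are not sufficient}, Math. Comp. \textbf{39} (1982), 255--300.

\bibitem{ALPS}
J.~J. Alba~Gonz\'alez, F.~Luca, C.~Pomerance, and I.~E. Shparlinski, \emph{On numbers $n$ dividing the $n$th term of a linear recurrence}, Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), 271--289.

\bibitem{ERH}
\emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

\bibitem{CZ}
P.~Corvaja and U.~Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. \textbf{149} (2002), 431--451.

\bibitem{EM}
P.~Erd\H{o}s and M.~R. Murty, \emph{On the order of $a \pmod p$}, Number theory (Ottawa, 1996), CRM Proc. Lecture Notes, vol.~19, Amer. Math. Soc., 1999, pp.~87--97.

\bibitem{Gra}
A.~Granville with Claude, \emph{The number of Carmichael numbers up to $x$}, preprint (2026), arXiv:2612.25606.

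\bibitem{Hoo}
C.~Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{LT}
F.~Luca and E.~Tron, \emph{The distribution of self-Fibonacci divisors}, Advances in the theory of numbers, Fields Inst. Commun., vol.~77, 2015, pp.~149--158.

\bibitem{Mas}
D.~W. Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. \textbf{63} (1981), 81--95.

\bibitem{Mat}
C.~R. Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. \textbf{14} (1982), 149--154.

\bibitem{Wie}
\emph{More than one third of primes are non-Wieferich}, preprint (2026), arXiv:2612.36233.

\bibitem{PS}
A.~Perucca and P.~Sgobba, \emph{Kummer theory for number fields and the reductions of algebraic numbers}, Int. J. Number Theory \textbf{15} (2019), 1617--1633.

\bibitem{Pol}
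P.~Pollack, \emph{Small values of Carmichael's lambda function}, preprint (2026), arXiv:2606.19132.

\bibitem{Pom}
C.~Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

\bibitem{PSW}
C.~Pomerance, J.~L. Selfridge, and S.~S. Wagstaff, Jr., \emph{The pseudoprimes to $25\cdot10^9$}, Math. Comp. \textbf{35} (1980), 1003--1026.

\bibitem{San}
C.~Sanna, \emph{Distribution of integral values for the ratio of two linear recurrences}, J. Number Theory \textbf{180} (2017), 195--207.

\bibitem{San2}
C.~Sanna, \emph{On numbers $n$ dividing the $n$th term of a Lucas sequence}, Int. J. Number Theory \textbf{13} (2017), 725--734.

\bibitem{Ser}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{vdP}
A.~J. van~der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 97--102.

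\end{thebibliography}

\end{document}
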